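# A short proof of confinement for repulsive–attractive kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balagué, Carrillo and Yao proved that compactly supported solutions of the aggregation equation stay in a fixed ball, both for bounded and for Newtonian repulsion. We derive both theorems from one elementary lemma about splitting the mass into two groups. The proof uses no moment estimates and no energy, and it does not follow the outermost particle. It also needs less attraction in both cases.

## 1. Known results and what is new

Let $W(x)=w(|x|)$ on $\mathbb R^N$, with $w\in C^1(0,\infty)$ and the convention $\nabla W(0)=0$. We consider

$$
\partial_t\rho=\nabla\cdot\big(\rho\,(\nabla W*\rho)\big).\tag{1}
$$

Mass and centre of mass are conserved, and we normalize them to $1$ and $0$. Put

$$
R(t)=\sup\{|x|:x\in\operatorname{supp}\rho_t\},
$$

and assume throughout that $R(0)<\infty$. *Confinement* means that $\sup_tR(t)<\infty$. As in [1], there are three kinds of solutions.

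* A **particle solution** is $\rho_t=\sum_{i=1}^n m_i\delta_{x_i(t)}$, where $m_i>0$ and the $x_i$ are locally absolutely continuous, with $\dot x_i=-\sum_jm_j\nabla W(x_i-x_j)$ for almost every $t$. Collisions are allowed.
* A **classical solution** is a $C^1$ density that solves (1) and is transported by the flow of its velocity $-\nabla W*\rho$. Here $\nabla W\in L^1_{\rm loc}$, and the velocity is locally Lipschitz.
* A **measure solution** is the gradient flow constructed in [3] under the following hypothesis.

> **(S)** $W$ is continuous, $W(0)=0$, $W(x)\le c(1+|x|^2)$, and $W(x)-\frac\lambda2|x|^2$ is convex for some $\lambda\le0$.

### Known results

Carrillo, Di Francesco, Figalli, Laurent and Slepčev [4] proved confinement under (S) when $\sqrt r\,w'(r)\to\infty$. Bertozzi, Laurent and Léger [2] treated Newtonian repulsion with quadratic attraction. The best general results I know are the two theorems of Balagué, Carrillo and Yao.

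**Theorem A** ([1, §2]). *Assume (S) and $r\,w'(r)\to\infty$ as $r\to\infty$. Then particle and measure solutions stay in a ball whose radius depends only on $W$ and $R(0)$.*

The second theorem concerns Newtonian repulsion.

> **(N)** $N\ge2$ and $w'(r)=w_a'(r)-\gamma r^{1-N}$, where $\gamma>0$ and $w_a'\ge0$. The distributional Laplacian of $W_a(x)=w_a(|x|)$ is locally integrable, and is bounded outside every neighbourhood of $0$.

**Theorem B** ([1, §3]). *Assume (N) and $r^{1/N}w_a'(r)\to\infty$. Then classical solutions stay in a ball whose radius depends only on $W$, $N$, $R(0)$ and $\|\rho_0\|_\infty$.*

The proof in [1] derives one differential inequality for the third moment and another for the outermost particle. It then couples them over a time interval to reach a contradiction. For Theorem B this scheme is repeated, with a further case distinction, a rearrangement inequality and Hölder's inequality in time. I know of no other proof of these theorems. The recent confinement results [6, 9] concern different equations.

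### New results

The main contribution is a shorter proof, which examines one quantity at one instant and covers both theorems. It gives the following stronger statements.

**Theorem 1.** *Suppose that, for some $a,L_*>0$ and $C\ge0$,*

$$
w'\ge-C\ \text{ on }(0,a),\qquad w'\ge0\ \text{ on }[a,\infty),\qquad r\,w'(r)\ge64(Ca+1)\ \text{ for }r\ge L_*/2 .
$$

*Then every particle solution satisfies*

$$
R(t)^2\le\max\{L_*^2,\ 4R(0)^2-t\}\qquad\text{for all }t\ge0 .
$$

*If (S) holds, so does every measure solution.*

This contains Theorem A. Indeed, under (S) the function $r\mapsto w(|r|)-\lambda r^2/2$ is even and convex, so $w'(r)\ge\lambda r$ for $r>0$. If also $r\,w'(r)\to\infty$, then $a$ and $L_*$ exist, with $C=|\lambda|a$. Theorem 1 also shows that every solution eventually stays in a ball that depends only on $W$.

**Theorem 2.** *Let $\eta(r)=r^{-1/(N-1)}$ if $N\ge3$, and $\eta(r)=r^{-1}\log r$ if $N=2$. Assume (N) and $w_a'(r)/\eta(r)\to\infty$. Then every classical solution satisfies*

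$$
R(t)\le\max\{L_*,\ 2R(0)\}\qquad\text{for all }t\ge0,
$$

*where $L_*$ depends only on $W$, $N$ and $\|\rho_0\|_\infty$.*

This contains Theorem B, because $\eta(r)=o(r^{-1/N})$.

The only outside result we use is the well-posedness theory for measure solutions. It serves to pass from particles to measures, exactly as in [1].

### The idea

Split the mass into two groups, and consider the distance between their centres of mass. Only forces between the two groups change this distance. We show that no split can make it exceed a large number $L$.

At the worst split, moving mass from one group to the other gains nothing. This forces the groups to be separated by a hyperplane, with mass only $O(1/L)$ near it. Bounded short-range repulsion between them is therefore $O(1/L)$, and the attraction is stronger than that.

Centres of mass of subgroups are a familiar tool for swarms with a fixed number of agents; see for example [5]. Our argument is also related in spirit to mass comparison for radial solutions [7]. The pairs $(m(S),P_S)$ below generate the lift zonoid of [8]. No result from these papers is needed.

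## 2. The cut lemma

Particle and classical solutions both consist of trajectories $x_i(t)$, labelled by the points $i$ of a probability space $(\Omega,m)$, with

$$
\dot x_i=-\int_\Omega\nabla W(x_i-x_j)\,dm(j).
$$

The measure $\rho_t$ is the image of $m$ under $i\mapsto x_i(t)$. For particles, $\Omega=\{1,\dots,n\}$ and all integrals below are finite sums. For classical solutions, $\Omega=\operatorname{supp}\rho_0$, $m=\rho_0$, and the $x_i$ are the characteristics. In both cases $R$ is continuous.

For measurable $S\subset\Omega$, let $P_S=\int_Sx_i\,dm(i)$. Since $P_{S^c}=-P_S$ and $\nabla W$ is odd,

$$
P_S=\iint_{S\times S^c}(x_i-x_j),\qquad \dot P_S=-\iint_{S\times S^c}\nabla W(x_i-x_j).\tag{2}
$$

Double integrals are with respect to $dm(i)\,dm(j)$, and the second identity holds for almost every time.

**Lemma.** *Write $w'=f-g$ with $f,g\ge0$ continuous on $(0,\infty)$. Let $L(t)>0$ be continuous, nonincreasing and piecewise $C^1$. Suppose that a particle or classical solution has $2R(0)\le L(0)$, but $R(T)>L(T)$ for some $T$.*

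*Then there are a time $t>0$, a point $y$ and a measure $0\le\nu\le\rho_t$ such that*

$$
\nu\big(\bar B(y,h)\big)\le\frac hL\qquad\text{for all }h>0,\tag{3}
$$

$$
\int g(|y-z|)\,d\nu(z)\ \ge\ \frac1{16}\min_{[L/2,\,4L]}f+\dot L .\tag{4}
$$

*Here $L=L(t)$, and $\dot L$ is the left derivative at $t$.*

A constant $L$ is enough for Theorems A and B.

**Proof.** *Step 1: choose the worst split.* By decreasing $T$ if necessary, we may assume that also $R\le2L$ on $[0,T]$. Define

$$
\Phi(t,S)=|P_S(t)|-L(t)\,m(S)\,m(S^c).
$$

By (2), $\Phi(0,S)\le0$ for every $S$. On the other hand, for some unit vector $e$ the set $S=\{i:x_i(T)\cdot e>L(T)\}$ has positive mass, and then $\Phi(T,S)>0$.

Let $(t,S)$ maximize $\Phi$ over all $t\in[0,T]$ and all $S$. For particles, the maximum exists because there are finitely many sets. For a classical solution, any $S$ can be replaced by a set $\{i:x_i(t)\cdot e>s\}$ of the same mass, with $e$ the direction of $P_S(t)$. This does not decrease $\Phi$. On such sets $\Phi$ is a continuous function of $(t,e,s)$, and these parameters can be restricted to a compact set. So the maximum exists in this case too.

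The maximum is positive, so $t>0$ and $p:=m(S)\in(0,1)$. Replacing $S$ by $S^c$ if necessary, we may assume $p\le\frac12$. From now on everything is evaluated at time $t$. Put

$$
e=\frac{P_S}{|P_S|},\qquad u_i=x_i\cdot e,\qquad s=L(1-2p).
$$

*Step 2: little mass lies near the cut.* For every set $S'$, maximality gives

$$
P_{S'}\cdot e-L\,m(S')\big(1-m(S')\big)\le P_S\cdot e-Lp(1-p).
$$

Take $S'=S\setminus A$ with $A\subset S$, and then $S'=S\cup B$ with $B\subset S^c$. Expanding, we get

$$
\int_A(u_i-s)\,dm(i)\ge L\,m(A)^2,\qquad \int_B(s-u_j)\,dm(j)\ge L\,m(B)^2.\tag{5}
$$

In particular, the sets $\{i\in S:u_i\le s\}$ and $\{j\in S^c:u_j\ge s\}$ are null. After discarding them,

$$
u_i>s>u_j\qquad\text{for all }i\in S,\ j\in S^c.\tag{6}
$$

Fix any $i\in S$, and let $B=\{j\in S^c:|x_i-x_j|\le h\}$. On $B$ we have $s-u_j\le h$, so (5) gives $m(B)\le h/L$. Thus (3) holds for $y=x_i$, where $\nu$ is the image of $m|_{S^c}$ under $j\mapsto x_j$.

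*Step 3: estimate the force across the cut.* Let $\mu=\min_{[L/2,4L]}f$. Since $f\ge0$,

$$
f(r)\ge\frac{\mu}{4L}\Big(r-\frac L2\Big)\qquad\text{for }0<r\le4L .
$$

For $i\in S$ and $j\in S^c$, the vector $z=x_i-x_j$ satisfies $0<z\cdot e\le|z|\le4L$. Hence

$$
\nabla W(z)\cdot e=\big(f(|z|)-g(|z|)\big)\frac{z\cdot e}{|z|}\ \ge\ \frac\mu{4L}\Big(z\cdot e-\frac L2\Big)-g(|z|).
$$

Integrate over $S\times S^c$, using (2) and $P_S\cdot e\ge Lp(1-p)$. This gives

$$
-\dot P_S\cdot e\ \ge\ \frac\mu8\,p(1-p)-\iint_{S\times S^c}g(|x_i-x_j|).
$$

The derivative does exist at time $t$, because the formula for $\dot P_S$ in (2) is continuous near $t$. For classical solutions this follows from continuity of the velocity. For particles it follows from (6), which rules out collisions between $S$ and $S^c$ near $t$.

The left derivative of $\Phi(\cdot,S)$ at $t$ is nonnegative. Since $\frac12\le1-p\le1$ and $\dot L\le0$,

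$$
0\le\dot P_S\cdot e-\dot L\,p(1-p)\le\iint_{S\times S^c}g(|x_i-x_j|)-p\Big(\frac\mu{16}+\dot L\Big).
$$

As $m(S)=p$, some $i\in S$ satisfies $\int_{S^c}g(|x_i-x_j|)\,dm(j)\ge\mu/16+\dot L$. This is (4) with $y=x_i$. ∎

## 3. Proof of Theorem 1

**Particles.** Let $f$ and $g$ be the positive and negative parts of $w'$, so that $g\le C\,\mathbf 1_{(0,a)}$. Let

$$
L(t)=\big(\max\{L_*^2,\ 4R(0)^2-t\}\big)^{1/2}.
$$

Then $\dot L\ge-1/(2L)$ and $\min_{[L/2,4L]}f\ge16(Ca+1)/L$. If $R(T)>L(T)$ for some $T$, then (3) and (4) give

$$
\frac{Ca}{L}\ \ge\ \int g(|y-z|)\,d\nu(z)\ \ge\ \frac{Ca+1}{L}-\frac1{2L}.
$$

This is impossible, so $R\le L$ at all times.

**Measures.** We use the following facts, which hold under (S); see [3, Theorems 2.12 and 2.13] and [4, §3].

* Every probability measure with finite second moment is the initial value of a unique measure solution.
* Any two such solutions satisfy $d_2(\rho_t,\tilde\rho_t)\le e^{-\lambda t}d_2(\rho_0,\tilde\rho_0)$, where $d_2$ is the quadratic Wasserstein distance.
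* If $\rho_0$ has finite support, the measure solution is a particle solution.

Partition $\bar B(0,R(0))$ into finitely many cells of diameter at most $\varepsilon$, and move the mass of each cell to its barycentre. The resulting measure $\rho_0^\varepsilon$ is centred, is supported in the same ball, and satisfies $d_2(\rho_0^\varepsilon,\rho_0)\le\varepsilon$.

By the particle case, $\rho_t^\varepsilon$ is supported in the closed ball $\bar B(0,L(t))$. So is its limit $\rho_t$ as $\varepsilon\to0$. ∎

The particle system in [1] formally allows particles of zero mass. These affect neither $\rho_t$ nor the other particles. They are confined too, since beyond radius $L(0)+a$ no force on them has an outward component.

## 4. Proof of Theorem 2

**The density is bounded.** This is a standard maximum principle argument (see [2] and [1, Lemma 1]), which we give in full. We have $\Delta W=\Delta W_a-\kappa\delta_0$, where $\kappa=\gamma|\mathbb S^{N-1}|$. Choose $r_0>0$ with $\int_{|x|<r_0}|\Delta W_a|\le\kappa/2$, and let $K=\sup_{|x|\ge r_0}|\Delta W_a|$.

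Suppose that the maximum of $\rho$ on $[0,T]\times\mathbb R^N$ is attained at a positive time. At that point $\nabla\rho=0$, so

$$
0\le\partial_t\rho=\rho\,(\Delta W_a*\rho-\kappa\rho)\le\rho\,(K-\kappa\rho/2).
$$

Therefore $\rho\le M:=\max\{\|\rho_0\|_\infty,\,2K/\kappa\}$ at all times.

**Confinement.** Let $L\ge\max\{6,2R(0)\}$ be a constant, and suppose that $R(T)>L$ for some $T$. Apply the lemma with $f=w_a'$ and $g(r)=\gamma r^{1-N}$. By (3) and $\nu\le\rho_t$,

$$
\nu\big(\bar B(y,h)\big)\le\min\big\{M\,|B(0,1)|\,h^N,\ h/L,\ 1\big\}.
$$

Put $\delta=L^{-1/(N-1)}$, and use these three bounds on $(0,\delta)$, $(\delta,L)$ and $(L,\infty)$ respectively. Then (4) and Fubini's theorem give

$$
\begin{aligned}
\frac1{16}\min_{[L/2,4L]}w_a'
&\le\gamma(N-1)\int_0^\infty\frac{\nu(\bar B(y,h))}{h^N}\,dh\\
&\le c_1\Big(\delta+\frac1L\int_\delta^Lh^{1-N}\,dh+L^{1-N}\Big)\ \le\ c_2\,\eta(L),
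\end{aligned}
$$

where $c_1$ and $c_2$ depend only on $\gamma$, $N$ and $M$.

On $[L/2,4L]$ we have $\eta\ge\eta(L)/4$. Hence some $r\ge L/2$ satisfies $w_a'(r)/\eta(r)\le64c_2$. Since $w_a'/\eta\to\infty$, this is impossible once $L\ge L_*$, for some $L_*\ge6$ depending only on $W$, $N$ and $M$. Taking $L=\max\{L_*,2R(0)\}$ proves the theorem. ∎
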